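\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Lattices with given automorphism group and fewest orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every sufficiently large finite group is the automorphism group of a lattice with at most eight orbits, and eight cannot be replaced by seven.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group is the automorphism group of a graph, as R. Frucht \cite{Fru} showed in 1938, and of a lattice, as G. Birkhoff \cite{Bir} showed in 1946. Attention then turned to how economical these structures can be. In 1974 L. Babai \cite{Bab74} proved that a graph with two orbits of vertices is enough for all groups but three, and in 1980 \cite{Bab80} that a poset with three orbits is always enough. For cyclic groups, J.A. Barmak and A.N. Barreto \cite{BB} found the exact minimum number of points of such a poset.

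Lattices turned out to be harder. Let $\lambda(G)$ be the least number of orbits on the elements of a finite lattice with automorphism group $G$. In 1981 Babai \cite{Bab81} conjectured that $\lambda$ is unbounded. In 1993 A.J. Goodman \cite{Goo} proved that the number of edge orbits needed for graphs is unbounded, but Babai and Goodman \cite{BG} conjectured that $\lambda$ is bounded after all. This was confirmed in 2026 by J.-L. Du, A. Lucchini, J. Morris and P. Spiga \cite{DLMS}, who proved that $\lambda(G)\le 50$, with a lattice that has a regular orbit. They observed that $\lambda(\Z_3)\ge 5$, and left two questions open: what is the best possible bound, and does it change when a regular orbit is required? In this paper we answer both for all but finitely many groups. We prove that $\lambda(G)\le 8$, with a regular orbit, whenever $|G|$ is large enough, and that $\lambda(\Z_2^n)=8$ for all large $n$. We do not decide whether one of the finitely many remaining groups needs more than eight orbits.

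The strategy resembles that of \cite{BB}. There, a poset is built from the translates of a subset of the group, and it is shown to have no further automorphisms by counting common neighbours until a graph with known symmetries appears on an orbit. The matching lower bound rests on showing that too few orbits always leave room for an extra automorphism. In a lattice the subsets must be Sidon sets or subgroups, and the work lies in generating $G$ with only five of them. This description of a group by Sidon sets and coset partitions is taken from \cite{BGL,DLMS}. Admissible sets and their construction from quadratic forms are also from \cite{DLMS}, and the role of square roots in rigidity arguments appears in \cite{LS}. The upper bound depends on the classification of finite simple groups through \cite{DL,GR}.

Section \ref{sectionblocks} describes the lattices we use and gives the first examples. Section \ref{sectionlemmas} contains lemmas on the structure and generation of the groups not covered by them. These groups are dealt with in Section \ref{sectionexamples}. The lower bound is proved in the last section.

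\section{Blocks and first examples}\label{sectionblocks}

All groups and lattices are finite, and logarithms are to base $2$. We write $d(G)$ for the least number of generators of $G$, $\Phi(G)$ for its Frattini subgroup and $G^2$ for the subgroup generated by the squares. \emph{Elementary} means elementary abelian $2$-group, and such groups are regarded as vector spaces over $\F_2$. We call $G$ \emph{$k$-realizable} if it is the automorphism group of a lattice with at most $k$ orbits, one of them regular.

Consider a system of points and lines in which every point is on a line, every line has a point, and two points are on at most one line. Ordering it by incidence and adding a minimum and a maximum gives a lattice with the same automorphisms.

For $S\subseteq G$ let $\Delta(S)=\{st^{-1}: s,t\in S,\ s\ne t\}$. The set $S$ is \emph{admissible} if $x^2\neq 1$ for all $x\in\Delta(S)$. It is a \emph{Sidon set} if different ordered pairs $(s,t)$ with $s\neq t$ give different elements $st^{-1}$. Sidon sets are admissible.

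\begin{defi}
A \emph{block} is a subset of $G$ with at least two elements which is a subgroup or a Sidon set. Blocks $S_1,\ldots,S_k$ are \emph{compatible} if the sets $\Delta(S_i)$ are pairwise disjoint. Their lattice has the elements of $G$ as points and the sets $S_ig$ as lines of \emph{type} $S_i$.
\end{defi}

Two points $h$ and $xh$ are on a line of type $S_i$ if and only if $x\in\Delta(S_i)$, and then this line is unique. The group $G$ acts on the lattice by right translations. There are $k+3$ orbits, and the orbit of points is regular. If the blocks have different cardinalities, every automorphism preserves types. If $S$ is a Sidon block, the line $Sg$ determines $g$.

\begin{obs}[{cf.\ \cite{BGL}}]\label{fix}
Let $\Fix$ be the set of points fixed by every automorphism that fixes the point $1$. Composing with translations shows that $x\in \Fix$ if and only if $f(xh)=xf(h)$ for all automorphisms $f$ and all $h\in G$. So $\Fix$ is a subgroup. If it contains a generating set, the automorphism group of the lattice is $G$.
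\end{obs}

\begin{lema}\label{pairs}
Let $S$ be a Sidon set in a compatible family of blocks. Suppose that for every $t\in S$, with at most one exception, there is $s\in S\smallsetminus\{t\}$ with $st^{-1}\in\Fix$. Then $\Delta(S)\subseteq \Fix$.
\end{lema}
\begin{proof}
Let $f$ be an automorphism and $g\in G$. For $s,t$ as in the statement, the line $f(Sg)$ contains $f(tg)$ and $st^{-1}f(tg)$, so it is $St^{-1}f(tg)$. Therefore $g'=t^{-1}f(tg)$ does not depend on $t$. Thus $f(Sg)=Sg'$ and $f(tg)=tg'$ for all $t\in S$ but at most one, and hence for all.
\end{proof}

\begin{obs}\label{random}
We will often choose elements independently, each uniformly in a coset of a subgroup $N$. An equation in which one of them occurs exactly once holds with probability at most $1/|N|$. A list of $m$ elements is a Sidon set without repetitions unless one of $O(m^4)$ equations holds. If an element $z$ occurs twice in such an equation, the equation can be written as $(zt^{-1})^2=t't^{-1}$, where $t,t'$ are other members of the list.
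\end{obs}

\begin{prop}\label{generic}
There is a constant $d_0$ with the following property. Let $N\trianglelefteq G$ and let $D\ge \max\{d(G),d_0\}$ be an integer. Call a coset of $N$ good if no element of $G$ has more than $D^{-7}|N|$ square roots in it. If $N$ is good and at most one coset is not good, then $G$ is $7$-realizable.
\end{prop}
\begin{proof}
If there is a bad coset $cN$, it is central of order $2$ in $G/N$. We take $c$ to be an involution if the coset contains one. If there is no bad coset, omit $c$ and $S_4$ below. Choose $g_0=1,g_1,\ldots,g_D$ which together with $c$ generate $G$. Multiplying some of them by $c$, we may assume that every $g_ig_j^{-1}$ lies in a good coset.

Fix a tree with $8D+12$ vertices and no non-trivial automorphism. Choose $z_v\in N$ at random for each vertex $v$, and let $S_1=\{z_v\}$. For each edge $uv$ choose at random four elements of $N$ with $y_1y_2^{-1}y_3y_4^{-1}=z_uz_v^{-1}$, and let $S_2$ consist of all of these. Since the graph is a tree, the elements of $S_2$ are independent and uniform. Any two of them remain so when $S_1$ is given. Split the vertices into $2D+3$ quadruples, and let $\xi_1,\ldots,\xi_{2D+3}$ be the corresponding products $z_uz_v^{-1}z_{u'}z_{v'}^{-1}$. These are also independent and uniform. Put
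$$S_3=\{\xi_{2i+1}g_i,\ \xi_{2i+2}g_i: 0\le i\le D\}.$$
Let $S_4=\{1,c\}$ if $c$ is an involution, and $S_4=\{1,\xi_{2D+3},c\}$ otherwise.

We claim that with positive probability these are compatible blocks, and that $z_uz_v^{-1}$, for $u\ne v$, is a product of two elements of $\Delta(S_2)$ only if $uv$ is an edge. There are $O(D^6)$ equations to avoid, so it suffices to see that each holds with probability at most $D^{-7}$. Note that $1/|N|\le D^{-7}$, since $N$ is good.

For the Sidon property of $S_1,S_2,S_3$ use Remark \ref{random}. The set $\{1,\xi,c\}$ is Sidon when $cN$ has no involutions, $\xi^2\ne 1$ and $\xi\neq c^2$. Only $\Delta(S_4)$ meets $cN$. Each element of $\Delta(S_2)$ is uniform once $S_1$ is given. Elements of $\Delta(S_1)$, $\Delta(S_4)\cap N$ and $\Delta(S_3)$ involve two, four and eight different $z_v$ respectively, so in an equation between two of these sets some $z_v$ occurs once. Finally, if $uv$ is not an edge, $z_uz_v^{-1}$ is a word in at least eight different elements of $S_2$, each occurring once, while a product of two differences involves at most four. This proves the claim.

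The blocks have different cardinalities. On each line of type $S_1$, the pairs of points with a common neighbour along lines of type $S_2$ form a copy of the tree. So an automorphism which maps $S_1g$ to $S_1g'$ maps each $z_vg$ to $z_vg'$. Hence $\Fix$ contains $\Delta(S_1)$ and all the $\xi_j$. By Lemma \ref{pairs} it contains $\Delta(S_3)$, and thus every $g_i$. It also contains $c$, either by Lemma \ref{pairs} or because $\{1,c\}$ is the only line of its type through $1$.
\end{proof}

Groups with many involutions require blocks which are subgroups. For $b,r\ge1$, let $W$ be the space of polynomials in $X$ of degree at most $r$ with coefficients in $\F_2^b$, and let $U$ be the subspace of those of degree less than $r$. The group $\Gamma=GL_b(\F_2)$ acts on $W$ through the coefficients.

\begin{lema}\label{net}
Let $N\le G$ and let $\pi:N\to W$ be a homomorphism with non-trivial kernel $K$. Let $E\le N$ be identified with $U\oplus U$ so that $\pi(u,u')=u+Xu'$, and let $E_1,E_2,E_3$ be the two summands and the diagonal. Let $B_1,B_2,B_3\le N$ be elementary subgroups centralizing $E$, and put $A_j=E_jB_j$. Suppose that
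\begin{enumerate}
\item a product of one element from each $B_j$, in any order, lies in $E$ only if the three factors are trivial;
\item $\pi$ is injective on each $A_j$.
\end{enumerate}
Then $K,A_1,A_2,A_3$ are compatible. If a permutation $f$ of $G$ preserves each of their four partitions into right cosets, then it permutes the right cosets of $N$, and for each coset $Ng$ there is $\gamma\in\Gamma$ such that
$$\pi(f(h')f(h)^{-1})=\gamma\,\pi(h'h^{-1})\quad\text{for all } h,h'\in Ng.$$
\end{lema}
\begin{proof}
Compatibility is clear. If $\{i,j,k\}=\{1,2,3\}$, then $A_i\cap(A_jA_k\cup A_kA_j)=E_i$ by (1). So $f$ preserves the partitions given by each $E_i$, by $E$ and by $N=KE$. Composing with translations, assume $g=f(g)=1$. On $E$ we have $f(u,u')=(\alpha (u),\beta (u'))$, and $\alpha (u)+\beta (u')$ depends only on $u+u'$. Hence $\alpha=\beta$, and this map is linear.

Every coset of $K$ in $N$ meets $E$. So $f$ induces a linear map $\gamma$ of $W$ with $\gamma(u+Xu')=\alpha (u)+X\alpha (u')$. Thus $\gamma$ preserves $U$, and $\gamma(Xu)=X\gamma(u)$ for $u\in U$. The constants are the polynomials $u$ with $X^iu\in U$ for all $i<r$, so $\gamma$ preserves them. Therefore $\gamma\in\Gamma$.
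\end{proof}

\begin{prop}\label{nonsplit}
Suppose that $d(G)\ge7$, that $G$ has an elementary subgroup $M$ of index $2$, and that there is no involution outside $M$. Then $G$ is $8$-realizable.
\end{prop}
\begin{proof}
Take $g\notin M$ and put $z=g^2$. The squares of the elements of $Mg$ form the coset $G'z$, so $z\notin G'$ and $G^2=G'\langle z\rangle$. Take a complement of $G^2$ in $M$, and adjoin $z$ if its dimension is odd. We obtain a subgroup $A$ of dimension $2r+2$ with $A\cap G'=1$ and $\langle A,g\rangle=G$.

Write $A=E\times B_1\times B_2$ with $|B_1|=|B_2|=2$, and let $B_3=1$ and $b=1$. Define $\pi:A\to W$ so that the hypotheses of Lemma \ref{net} hold. Applying an automorphism of $A$, we may assume that $\pi(z)=0$ if $z\in A$. Then $\pi$ extends to $N=G$.

Let $e$ generate $B_1$. To the points and lines given by $K,A_1,A_2,A_3$ add a new point $h'$ for each $h\in G$, lying on the three lines $A_3h$, $A_2eh$ and $A_1gh$. These lines have no old point in common, even in pairs, since $e\notin A_2A_3$ and $g\notin M$. The subgroups $A_3$, $A_2$ and $g^{-1}A_1g$ intersect trivially in pairs, because $A$ embeds in $G/G'$. So two new points are on at most one line. We obtain a lattice on which $G$ acts with eight orbits.

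Old points are on four lines and new points on three. The number of old points on a line determines its type, except that $|A_1|=|A_2|$. The lines of types $A_1,A_2,A_3$ connect the old points into cosets of $A$. A line of type $A_2$ shares a new point with a line of type $A_3$ in the same coset of $A$, and a line of type $A_1$ does not. So types are preserved.

Since $\Gamma=1$, an automorphism fixing $1$ fixes every coset of $K$. By (2) it fixes every old point of each fixed line of type $A_j$. So $A\le \Fix$, where $\Fix$ refers to the action on the old points. The automorphism then fixes the lines $A_3$ and $A_2e$, their common point $1'$, the line $A_1g$, and finally $g$. Thus $\Fix=G$. An automorphism which fixes the old points fixes all the lines and so is trivial.
\end{proof}

\section{Lemmas}\label{sectionlemmas}

Let $\cp(G)$ be the probability that two random elements of $G$ commute, and let $F(G)$ be the Fitting subgroup. We use the following results.
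\begin{itemize}
\item If $\cp(G)\ge\varepsilon$, there is $L\trianglelefteq G$ with $|G:L|$ and $|L'|$ bounded in terms of $\varepsilon$ (Neumann \cite{Neu}).
\item $\cp(G)\le |G:F(G)|^{-1/2}$ (Guralnick and Robinson \cite{GR}).
\item $\cp(S)\le 1/12$ for every non-abelian simple group $S$ (Dixon, see \cite{GR}).
\item If $Q$ is almost simple with socle $S$, then $d(Q)=\max\{2,d(Q/S)\}\le3$ (Dalla Volta and Lucchini \cite{DL}).
\end{itemize}

\begin{lema}\label{roots}
If $L\trianglelefteq G$, an element of $G$ has at most $\cp(L)^{1/2}|L|$ square roots in each coset of $L$.
\end{lema}
\begin{proof}
If $x^2=y^2$ and $u=xy^{-1}\in L$, then $x^{-1}ux=u^{-1}$. Given $u$, at most $|C_L(u)|$ elements $x$ of the coset satisfy this. So there are at most $\sum_u|C_L(u)|=\cp(L)|L|^2$ pairs $(x,y)$.
\end{proof}

Write $F=F(G)=O\times P$, where $O=O_2(G)$ is the largest normal $2$-subgroup of $G$ and $P$ has odd order. Let $d=d(G)$ and $\kappa=\log d$.

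\begin{lema}\label{reduction}
Let $d_1$ be a constant. If $|G|$ is large enough and $G$ is not $7$-realizable, then $d\ge d_1$ and
\begin{equation}\label{setting}
|G:F|\le d^{28},\qquad \log|P:P'|=O(\kappa^2).
\end{equation}
\end{lema}
\begin{proof}
Let $D=\max\{d,d_0\}$. By Proposition \ref{generic} with $N=G$ and Lemma \ref{roots}, $\cp(G)\ge D^{-14}$. Hence $|G:F|\le D^{28}$.

Let $L\trianglelefteq G$ and write $Z=L/L'$ additively, as a $G$-module. We claim that
\begin{equation}\label{twoZ}
|2Z|\le D^{\,7+14\log|G:L|}.
\end{equation}
Call $g$ \emph{inverting} if $|(1+g)Z|\le D^7$. The square of $lg$ determines $(1+g)l\in Z$. So if $g$ is not inverting, no element has more than $D^{-7}|L|$ square roots in $Lg$.

Let $N$ be the normal subgroup generated by $L$ and the elements $gh^{-1}$ with $g,h$ inverting. All inverting elements lie in one coset of $N$. By Proposition \ref{generic}, $N$ itself contains an inverting element $g_0$. Now $|(1-gh^{-1})Z|\le D^{14}$, and $N/L$ is generated by at most $\log|G:L|$ of these elements. So $|[Z,N]|\le D^{14\log|G:L|}$. Since $2Z\subseteq(1+g_0)Z+[Z,N]$, the claim follows.

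If $d$ is bounded, apply \eqref{twoZ} to the subgroup $L$ of Neumann's theorem. It has boundedly many generators, so $|Z/2Z|$ is bounded, and then so is $|G|$. Thus we may assume $d\ge\max\{d_0,d_1\}$. Now \eqref{setting} follows by taking $L=F$.
\end{proof}

Until the end of Section \ref{sectionexamples}, $G$ is a group which satisfies \eqref{setting} and $d$ is larger than a suitable absolute constant. Let $V=O/\Phi(O)$. Since $\Phi(F)\le\Phi(G)$ and $d(F)\le d\,|G:F|$, we have
\begin{equation}\label{sizes}
\dim V\ge d-O(\kappa^2),\qquad \log|G:\Phi(F)|=d^{O(1)}.
\end{equation}

\begin{lema}\label{N}
There is a normal subgroup $N$ of $G$ containing $F$ with the following properties, where bars denote images in $\ol N=N/N^2$. The kernel of $V\to\ol N$ has dimension $O(\kappa^4)$, and $\dim[\ol O,g]\ge\kappa^2$ for every $g\notin N$.
\end{lema}
\begin{proof}
The group $F$ acts trivially on $V$. Let $N$ be maximal among the normal subgroups containing $F$ with $\dim[V,N]\le\kappa^3\log|N:F|$, and let $V_0=V/[V,N]$. If $g\notin N$, the normal closure $N^*$ of $\langle N,g\rangle$ is generated by $N$ and at most $\log|N^*:N|$ conjugates of $g$. So $\dim[V_0,g]>\kappa^3$ by maximality.

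A homomorphism $V_0\to\F_2$ is an $N$-invariant homomorphism on $F$. It extends to $N$ if its transgression in $H^2(N/F,\F_2)$ vanishes. This cohomology group embeds in that of a Sylow $2$-subgroup of $N/F$, and a group of order $2^k$ has a presentation with $k(k+1)/2$ relations. Hence the kernel of $V_0\to\ol N$ has dimension $O(\kappa^2)$. Both assertions follow.
\end{proof}

We turn to generation by admissible sets. A group is \emph{critical} if it is not elementary but all its proper quotients are.

\begin{lema}\label{critical}
A critical group $Q$ has an admissible subset $\Sigma\ni 1$ and an element $s$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $Q=\langle\Sigma,s\rangle$.
\item[(b)] $Q=\langle\Sigma,y,s\rangle$, where $y$ lies in an admissible set $\Sigma'\ni1$, and some $\tau\neq1$ in $\Sigma$ is a product of other elements of $\Sigma$.
\end{enumerate}
Moreover $|\Sigma|\ge3$, unless $Q$ is $\Z_4$ or the dihedral group $D_8$ of order $8$, when $|\Sigma|=2$. If $Q$ is a $2$-group, then $\Sigma$, and also $\Sigma'$ in case (b), spans a subspace of $Q/\Phi(Q)$ of at least half its dimension.
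\end{lema}
\begin{proof}
The group $Q$ has a unique minimal normal subgroup $L$, and $Q/L$ is elementary. If $L$ is a $p$-group with $p$ odd, then $Q$ is $\Z_p$ or dihedral of order $2p$. We take $\Sigma=\{1,h,h^2\}$ with $h$ of order $p$.

Suppose $L=S^k$ with $S$ non-abelian simple. By Lemma \ref{roots}, the proportion of solutions of $x^2=1$ in a coset of $L$ is at most $12^{-k/2}$. So an admissible set with fewer than $12^{k/2}$ elements can be enlarged by an element of any prescribed coset. Note also that if a $2$-generated group is not elementary, it has a generating pair $a,s$ with $a^2\ne1$.

If $k=1$, by \cite{DL} there is such a pair generating a subgroup of index at most $2$ which contains $L$. Adding one element to $\{1,a\}$ gives (a). If $k>1$, the elementary group $Q/L$ permutes the factors transitively, so $k=2^t$. The stabilizer of a factor embeds in $\mathrm{Out}(S)$, so $\dim Q/L\le t+3$ by \cite{DL}. Let $a,s$ generate one factor. Since $t+4<12^{k/2}$, we can add to $\{1,a\}$ elements generating $Q/L$, and (a) holds.

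Finally let $Q$ be a $2$-group. Here we follow the construction in \cite{DLMS}. We have $L=\Phi(Q)$ of order $2$, and squaring is a quadratic form $q$ on $Q/L$, with polar form $\beta$. The radical of $\beta$ contains no non-zero vector with $q=0$. A subset of $Q$ is admissible when $q$ is $1$ on all its differences.

Suppose we have $v_1,\ldots,v_k$, with $k\geq 0$ even, $q(v_i)=1$ and $\beta(v_i,v_j)=1$ for $i\neq j$. They are a basis of a non-degenerate subspace $Y$. Let $a=\sum v_i$, so that $\beta(a,v_i)=1$. If there are $u,u'\in Y^\perp$ with $\beta(u,u')=1$ and $q(u)=q(u')=1+q(a)$, we append $a+u$ and $a+u'$. This is possible whenever $\dim Y^\perp\ge3$, since $Y^\perp$ then contains both a hyperbolic and an anisotropic plane. Continue as long as possible, and let $\Sigma$ consist of $1$ and lifts of the $v_i$.

If $\dim Y^\perp\le1$, then (a) holds. In this case $k=0$ only for $Q=\Z_4$, where we add a generator to $\Sigma$. If $\dim Y^\perp=2$, then $\beta$ is non-degenerate, and we take $u\in Y^\perp$ with $q(u)=1$. If $q(a)=0$, add a lift of $a+u$ to $\Sigma$. Then (a) holds, and $k=0$ only for $Q=D_8$. If $q(a)=1$, add the product $\tau$ of the lifts of the $v_i$. By Witt's theorem some isometry maps $v_1$ to $u$. Lifting the image of $\Sigma$ under it gives $\Sigma'$, and (b) holds with $y$ a lift of $u$.
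\end{proof}

\begin{defi}
Let $H$ be a group, $R=O_2(H)$ and $\Phi=\Phi(R)$. A \emph{series} of $H$ is a chain $H=M_0>\cdots>M_\ell=A$ built as follows.
\begin{itemize}
\item If $M_i>R$, choose $L_i\trianglelefteq M_i$ containing $R$ with $M_i/L_i$ critical, and put $M_{i+1}=L_i$.
\item If $M_i\le R$ is not elementary, choose $L_i\trianglelefteq M_i$ with $M_i/L_i$ critical, and let $M_{i+1}\le L_i$ be minimal with $M_{i+1}\Phi=L_i\Phi$.
\item If $M_i\le R$ is elementary, stop.
\end{itemize}
\end{defi}

The first step is possible because $M_i$ is subnormal, so $M_i/R$ is not a $2$-group. Thus the series passes through $R$. For $M_i\le R$, minimality gives $M_i\cap\Phi=\Phi(M_i)$. Hence $A$ embeds in $R/\Phi$, and for $i<\ell$ the group $M_i\Phi/M_{i+1}\Phi$ is the Frattini quotient of $M_i/L_i$.

A set $T$ is \emph{$A$-admissible} if $(ax)^2\neq1$ for all $a\in A$ and $x\in\Delta(T)$. Then $\{a_tt:t\in T\}$ is admissible for every choice of $a_t\in A$.

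\begin{lema}\label{series}
Consider a series of $H$.
\begin{enumerate}
\item There are $A$-admissible sets $C_1,C_2\ni1$ and an element $x$ such that $H=\langle C_1,C_2,A,x\rangle$. If $H=R$, each $C_j$ has at least $\frac12\dim (R/A\Phi)$ elements which are independent modulo $A\Phi$.
\item If $\ell\ge1$, there are an $A$-admissible set $T\ni1$ and elements $x,x'$ such that $H=\langle T,A,x,x'\rangle$. Either $|T|\ge3$, or $H=R$, $\ell=1$, $H/L_0$ is $\Z_4$ or $D_8$, and $T=\{1,t\}$ with $t$ of order $4$ modulo $L_0$.
\end{enumerate}
\end{lema}
\begin{proof}
As $\Phi\le\Phi(H)$, it suffices to generate modulo $\Phi$. We construct $C_1,C_2,x$ for each $M_i$, starting with $\{1\},\{1\},1$ for $M_\ell$.

Suppose they are given for $M_{i+1}$. Apply Lemma \ref{critical} to $M_i/L_i$ and lift its elements to $M_i$. Lift $1$ to $1$, and lift $\tau$ to the corresponding product of the other lifts. If we choose an $A$-admissible set $C_\sigma\subseteq L_i$ for each $\sigma\in\Sigma$, then $\bigcup C_\sigma\sigma$ is $A$-admissible. Indeed, for two elements with different $\sigma$ the condition already holds modulo $L_i$. The same is true for $\Sigma'$.

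Fix $\sigma\in\Sigma$ different from $1$ and $\tau$. The new sets are
\begin{align*}
&C_1\cup\Sigma, && C_2\cup(\Sigma\smallsetminus\{\sigma\})\cup\{x\sigma\} &&\text{in case (a)},\\
&C_1\cup(\Sigma\smallsetminus\{\tau\})\cup\{x\tau\}, && C_2\cup\Sigma' &&\text{in case (b)},
\end{align*}
and the new element is $s$. The old $x$ lies in the subgroup generated by the new sets, so we generate $M_i$ modulo $\Phi$. The statement about independence follows from the last assertion of Lemma \ref{critical}.

For (2), change the last step, that of $i=0$. In case (a) take $T=C_1\cup C_2\sigma\cup\Sigma$ and the elements $x,s$. In case (b) take $T=C_1\cup C_2\sigma\cup(\Sigma\smallsetminus\{\tau\})\cup\{x\tau\}$ and the elements $y,s$. If $\ell\ge2$, then $|C_1|\ge2$ and so $|T|\ge3$.
\end{proof}

\begin{obs}\label{half}
Let $A$ be an elementary subgroup of a group and let $y$ be an element. If $y_0=a_0y$ satisfies $y_0^2=1$ for some $a_0\in A$, then $\{a\in A:(ay)^2=1\}=C_A(y_0)a_0$. So this set has at most $|A|/2$ elements, unless $\langle A,y\rangle$ is elementary.
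\end{obs}

\section{Construction of the remaining examples}\label{sectionexamples}

Let $N$ be as in Lemma \ref{N}, and note that $O_2(N)=O$. There are two constructions, according to the size of the last term of a series.

\begin{prop}\label{large}
Suppose that $N$ has an elementary subgroup of index at most $2$, or a series whose last term has dimension at least $\kappa^{20}$. Then $G$ is $8$-realizable.
\end{prop}
\begin{proof}
If $u\notin N$ and $o$ is uniform in $O$, then $\ol o+\ol{uou^{-1}}$, and hence $(ou)^2$, takes each value with probability at most $2^{-\kappa^2}$. A union of $d^{O(1)}$ such events has probability $o(1)$.

\medskip
\noindent\textbf{The first block.} We choose an elementary subgroup $A\le O$, elements $x_2,x_3\in N$ with $x_j^2=1$ and $|A:C_A(x_j)|=d^{O(1)}$, and a block $S$ of size $d^{O(1)}$ such that
$$G=\langle\Delta(S),A,x_2,x_3\rangle.$$
If $x,x'\in\Delta(S)\cup\{1\}$ lie in the same coset of $N$, we call $\ol{x'x^{-1}}$ their \emph{label}. There are three cases. In the first two, $A$ is an elementary subgroup of index at most $2$ in $N$, so that $N=O$, and $x_2=x_3=1$.

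\emph{Case I: $G=N$.} We may assume $|G:A|=2$. By Proposition \ref{nonsplit} we may also assume that there is an involution $x\notin A$. Take $S=\{1,x\}$.

\emph{Case II: $G\neq N$.} Then $G/N$ is not a $2$-group. Choose a random element $u_g$ in each coset $g\in G/N$, and let $S=\{u_g\}$. By Remark \ref{random}, $S$ is Sidon with probability $1-o(1)$.

If $\langle\Delta(S),A\rangle\ne G$, then $A$ is normal in $G$ and has index $2$ in $N$, and $\langle\Delta(S),A\rangle/A\cong G/N$. Fix $g\ne 1$ of odd order in $G/N$. Then $u_gu_1^{-1}$ must have odd order modulo $A$, which happens with probability $1/2$. So we have generation with probability at least $1/2$.

The elements of $\Delta(S)$ in a coset $g\neq1$ are $w_h=u_{gh}u_h^{-1}$ for $h\in G/N$. A label of two of them, or a sum of two different such labels, is a sum over a set $I$ of two or four indices $h$. Fix $h\in I$ and replace $u_h$ by $ou_h$. This changes the sum by $g\ol o$ or by $g\ol o+\ol o$. So with probability $1-o(1)$, in each coset other than $N$, different two-element subsets of $\Delta(S)$ have different non-zero labels. Fix $S$ with all these properties.

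\emph{Case III: $N$ has no elementary subgroup of index at most $2$.} Let $A$ be the last term of the given series, and take $T,x,x'$ from Lemma \ref{series}(2). If $|T|\geq 3$, by \eqref{sizes} we can delete elements other than $1$ so that $3\le |T|=d^{O(1)}$, without losing generation. Let $T^*=\{a_tt:t\in T\}$, where the $a_t\in A$ are chosen at random.

If $T=\{1,t\}$, first enlarge $A$ to a maximal elementary subgroup of $L_0$. Let $Y$ be the set of $y\in N$ such that $\langle A,y\rangle$ is elementary. We claim that there is $y$ with $y,yt^{-1}\notin Y$. If $A\ne L_0$, any $y\in L_0\smallsetminus A$ will do. Suppose $A=L_0$ and there is no such $y$. Then $Y/A$ contains $1$ and $t^2$, and in the case of $D_8$ it also contains two reflections $s$ and $st^2$. So $Y$ contains a subgroup of index $2$ in $N$. This subgroup has exponent $2$, a contradiction. Add $y$ to $T$. By Remark \ref{half}, $T^*$ is admissible with probability at least $1/4$.

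Now treat $x$, and then $x'$, as follows. If for each $t\in T$ the proportion of $a\in A$ with $(axt^{-1})^2=1$ is at most $1/(20|T|)$, add $x$ to $T$. Otherwise, by Remark \ref{half}, replace $x$ by an element $x_0=axt^{-1}$ with $x_0^2=1$ and $|A:C_A(x_0)|\le20|T|$. Call the elements that were not added $x_2,x_3$, completing the pair with $1$ if necessary. Replace one of them by $1$ whenever it lies in the subgroup generated by $A$ and the other.

At the end, $N=\langle\Delta(T^*),A,x_2,x_3\rangle$, and $T^*$ is admissible with probability at least $1/10$. Since $\dim\ol A\ge\kappa^{20}-O(\kappa^4)$, with probability $1-o(1)$ different two-element subsets $\{s,t\}$ of $T^*$ give different non-zero classes $\ol{st^{-1}}$. Fix $T^*$ with both properties. It is a Sidon set. For each coset $g\ne N$ of $N$, choose $u_g$ at random in a fixed coset of $O$ contained in $g$. By Remark \ref{random}, we can do this so that $S=T^*\cup\{u_g\}$ is Sidon.

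In all three cases some label is non-zero, and no element of $\Delta(S)\cap N$ lies in $N^2$.

\medskip
\noindent\textbf{The other four blocks.} Let $A'$ be a complement of $A\cap\Phi(O)$ in $A$. Then $\dim A'\ge\kappa^{20}$, and $A'$ can replace $A$ in the generating sets above. Choose an element $e$ such that
\begin{equation}\label{probe}
\ol{geg^{-1}}+\ol{g'eg'^{-1}}\ \text{ is not a label whenever } Ng\neq Ng'.
\end{equation}
In Case I take $e=1$. By Lemma \ref{N}, a random $e\in A'$ works in Case II, where $\ol{A'}$ has codimension at most $1$ in $\ol O$, and a random $e\in O$ works in Case III. Let $Z\subseteq\ol N$ consist of the classes of $x'x^{-1}$ and $x'ex^{-1}$, for all $x,x'\in\Delta(S)\cup\{1\}$ in the same coset of $N$. Then $|Z|=d^{O(1)}$.

There is a subspace $A_0\le A'$ of codimension $O(\kappa^4)$ which centralizes $x_2,x_3$ and meets $N^2$ trivially. Let $b=\lceil\kappa^5\rceil$ and choose $r$ with $b/2\le\dim A'-2br<5b/2$. Then $r\ge\kappa^{14}$. Write
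$$A'=E\times B_1\times B_2'\times B_3',$$
where $\dim E=2br$, the factors $E,B_2',B_3'$ lie in $A_0$, and the last three factors have dimensions between $b/10$ and $b-1$. Put $B_j=\langle B_j',x_j\rangle$ for $j=2,3$. There is enough freedom in the dimensions to make the four numbers $2^{br}|B_j|$ and $|N|/|W|$ different. Condition (1) of Lemma \ref{net} holds by the choice of $x_2,x_3$.

Choose a linear map $\pi:\ol N\to W$ uniformly at random, and regard it also as a map on $N$. With probability $1-o(1)$ it maps $E$ onto $W$, and
\begin{equation}\label{gen}
\text{if } z,z'\in Z,\ z\ne0,\ \gamma\in\Gamma \text{ and } \gamma\pi(z)=\pi(z'),\ \text{ then } z=z' \text{ and }\gamma=1.
\end{equation}
Indeed, each forbidden equation holds with probability at most $2^{-r}$, and there are at most $2^{b^2}|Z|^2$ of them. As $0\in Z$, it follows that $\pi$ is injective on $Z$.

Identify $E$ with $U\oplus U$ as in Lemma \ref{net}. Each $\pi(E_j)$ has codimension $b$ in $W=\pi(E)$. So, after multiplying the elements of a basis of $B_j$ by suitable elements of $E$, condition (2) holds too.

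The blocks $S,K,A_1,A_2,A_3$ have different cardinalities, and they are compatible. Indeed, $\Delta(S)$ misses $K$ by \eqref{gen}. It misses each $A_j$ because it contains no involution or, in Case I, because $x\notin A$.

\medskip
\noindent\textbf{The automorphisms.} Let $f$ be an automorphism of their lattice. Take $x,x'$ with non-zero label $z$. For any $h\in G$ we have $f(xh)=yf(h)$ and $f(x'h)=y'f(h)$, where $y,y'\in\Delta(S)\cup\{1\}$ lie in the same coset of $N$. So the element $\gamma$ which Lemma \ref{net} gives for the coset $Nxh$ maps $\pi(z)$ into $\pi(Z)$. By \eqref{gen}, $\gamma=1$. Therefore
\begin{equation}\label{labels}
\pi(f(h')f(h)^{-1})=\pi(h'h^{-1})\quad\text{whenever } h'h^{-1}\in N.
\end{equation}
From now on assume $f(1)=1$. Then $f$ preserves $N$ and $\pi$, so it fixes each $A_j$ pointwise. Thus $A'$, $x_2$ and $x_3$ lie in $\Fix$. In Case I, $f$ also fixes the line $S$, and we are done.

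In Case III, $f$ permutes the lines $St^{-1}$ with $t\in T^*$, since these are the lines of type $S$ through $1$ with another point in $N$. Suppose it maps $St^{-1}$ to $St'^{-1}$ with $t'\neq t$. Then $\pi(T^*)$ is invariant under translation by $\pi(tt'^{-1})$. For a third element $s\in T^*$ we get $\pi(ss'^{-1})=\pi(tt'^{-1})$ with $s'\in T^*$, contrary to the choice of $T^*$. So each of these lines is fixed, and so are its points in $N$. Hence $N\le\Fix$.

In Cases II and III we now know that $f(e)=e$. Let $x\in\Delta(S)\smallsetminus N$. Then $f(x)=y$ and $f(xe)=y'e$, with $y,y'\in\Delta(S)$ in the same coset of $N$. By \eqref{labels} and the injectivity of $\pi$ on $Z$,
$$\ol{xex^{-1}}=\ol{y'ey^{-1}}=\ol{y'y^{-1}}+\ol{yey^{-1}}.$$
By \eqref{probe}, $Ny=Nx$. So $f$ preserves every coset of $N$.

In Case III, a fixed line $St^{-1}$ has just one point in each coset other than $N$, so all its points are fixed. In Case II, $f$ permutes the $|G:N|\ge3$ elements of $\Delta(S)$ in each coset other than $N$, and it preserves labels by \eqref{labels}. So it fixes every two-element subset of them, and hence every one of them. In both cases $\Delta(S)\subseteq\Fix$, and $\Fix=G$.
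\end{proof}

\begin{prop}\label{small}
Suppose that $O$ has a series whose last term $A$ has dimension less than $\kappa^{20}$. Then $G$ is $8$-realizable.
\end{prop}
\begin{proof}
Apply Lemma \ref{series}(1) to $O$. We first dispose of the element $x$. If $\langle A,xt^{-1}\rangle$ is elementary for some $t\in C_1$, replace $A$ by this group. Otherwise choose $a_t\in A$ with $(xt^{-1}a_t)^2\ne1$ for each $t\in C_1$. Replace $C_1$ by the admissible set $\{x\}\cup\{a_tt\}$, multiplied on the right by $a_1$ so that it contains $1$. Now $O=\langle C_1,C_2,A\rangle$.

Passing to subsets and to a subgroup of $A$, we may assume that $C_1\smallsetminus\{1\}$, $C_2\smallsetminus\{1\}$ and a basis of $A$ together form a basis of $V$, and that $|C_1|,|C_2|\ge\frac15\dim V$. Then $C_1$ and $C_2$ are Sidon sets, and $\Delta(C_1),\Delta(C_2),\Delta(A)$ are disjoint. Let $\Delta_0$ be their union.

\medskip
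\noindent\textbf{The blocks.} Let $m=\lceil\kappa^{21}\rceil$, and let $W$ now denote a space with basis $w_1,\ldots,w_m$. Select disjoint pairs in $C_1\smallsetminus\{1\}$, with $i+2$ pairs for each $i\le m$. By \eqref{sizes} this leaves many elements unpaired. Choose a linear map $\pi:V\to W$ at random, subject to the condition that the images of the two elements in each pair for $i$ differ by $w_i$.

For $x\in\Delta_0$, $\pi(x)$ equals some $w_i$ if $x$ comes from a selected pair, and it is uniform otherwise. Two elements of $\Delta_0$ have the same image with probability at most $2^{-m}$, unless this is forced. It is forced only for inverse elements, for differences of selected pairs with the same $i$, and for the parallel differences between two such pairs. Since $|\Delta_0|^2=o(2^m)$, we can fix $\pi$ so that:
\begin{itemize}
\item $\pi$ does not vanish on $\Delta_0$;
\item $w_i$ is the image of exactly $2i+4$ elements of $\Delta_0$, and every other vector is the image of at most four;
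\item if $s\neq 1$ lies in $A$ or is an unpaired element of $C_1\cup C_2$, then $s^{\pm1}$ are the only elements of $\Delta_0$ with image $\pi(s)$.
\end{itemize}
Let $K$ be the kernel of $\pi$ in $O$.

Next apply Lemma \ref{series}(1) to $G/O$, in which the last term of a series is trivial. We get admissible sets $U_1,U_2\ni1$ and an element $c$ which generate $G/O$. Delete elements until the non-trivial ones form an irredundant generating set, each with only one role. If $c$ is deleted, omit $S_3$ below. By \eqref{sizes}, $d^{O(1)}$ elements remain.

In a relation among irredundant generators no generator occurs exactly once. Together with admissibility, this shows that $U_1,U_2$ are Sidon sets, and that $\Delta(U_1),\Delta(U_2),\{c^{\pm1}\}$ are disjoint. Lift these elements to $G$, taking $c$ to be an involution if its coset contains one. Put
$$S_j=C_j\cup\{u,\ y_uu: u\in U_j,\ u\ne1\}\qquad(j=1,2).$$
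Let $S_3=\{1,c\}$ if $c$ is an involution, and $S_3=\{1,y_c,c\}$ otherwise. The elements $y_u,y_c\in O$ are chosen one at a time so that:
\begin{itemize}
\item their squares are non-trivial, and $y_c\neq c^2$;
\item their images under $\pi$ are non-zero, different from each other and outside $\pi(\Delta_0)$;
\item the classes in $V$ of the elements $u^{-1}y_uu$ are different from each other and from the classes of $\Delta_0$.
\end{itemize}
This is possible. As $O$ is not elementary, it has a critical quotient, so at least a quarter of its elements have non-trivial square. The other conditions exclude a proportion $o(1)$ of $O$.

Call the non-empty intersections of $S_j$ with the cosets of $O$ its \emph{parts}. Suppose $st^{-1}=s't'^{-1}\notin O$ with $s,t,s',t'\in S_j$ and $j\le2$. Then $s,s'$ lie in one part and $t,t'$ in another, and $s'^{-1}s=t'^{-1}t$. By the last condition, $s=s'$. Differences which lie in $O$ are distinct by the first two conditions, and $S_3$ is a block as in Proposition \ref{generic}. So $K,A,S_1,S_2,S_3$ are compatible blocks, where $A$ is omitted if it is trivial.

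\medskip
\noindent\textbf{The automorphisms.} The lines of type $K$ are the largest, so they are preserved. Let $\Delta$ be the union of the difference sets of the other blocks, and put $\nu(x)=|\Delta\cap Kx|$ for $x\in\Delta$. This is the number of neighbours which a point $h$ has on the line $Kxh$ along lines of the other types. So if an automorphism maps $(h,xh)$ to $(h',x'h')$, then $\nu(x')=\nu(x)$ and $\nu(x'^{-1})=\nu(x^{-1})$.

Let $x=st^{-1}\in\Delta(S_j)\smallsetminus O$ with $j\le2$. Every element of $\Delta\cap Kx$ has the form $s't'^{-1}$, with $s'$ in the part of $s$ and $t'$ in the part of $t$. Each $t'$ determines $s'$, because $\Delta\cap K=\emptyset$. One of the two parts has just two elements, so $\min\{\nu(x),\nu(x^{-1})\}\le2$. For $x\in\Delta(S_3)\smallsetminus O$ this minimum is at most $4$. Hence $\nu(x)=\nu(x^{-1})=2i+4$ if and only if $x\in O$ and $\pi(x)=w_i$.

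Let $f$ be an automorphism fixing $1$. Since the $w_i$ span $W$, $f$ fixes every coset of $K$ in $O$. So it fixes $A$ pointwise. Let $j\le2$, and let $s,s'\ne1$ be two unpaired elements of $C_j$. Then $f(s)\in\{s,s^{-1}\}$ and $f(s')\in\{s',s'^{-1}\}$. The lines joining $1$ to $s^{-1}$ and to $s'^{-1}$ are $S_js^{-1}$ and $S_js'^{-1}$, which are different from each other and from $S_j$. So $f(S_j)=S_j$, and $f$ fixes $C_j$ pointwise because $\pi$ is injective on it. Thus $O\le\Fix$.

By Lemma \ref{pairs}, $\Fix$ contains $\Delta(S_1)$ and $\Delta(S_2)$, and it contains $c$ if $|S_3|=3$. If $|S_3|=2$, then $S_3$ is the only two-point line through $1$ which is not contained in $O$, so $c\in\Fix$ again. Hence $\Fix=G$.
\end{proof}

\begin{teo}\label{upper}
Every finite group of sufficiently large order is $8$-realizable.
\end{teo}
\begin{proof}
By Lemma \ref{reduction} we may assume that \eqref{setting} holds and that $d$ is as large as needed. Take a series of $N$. From $O$ downwards it is a series of $O$, so Proposition \ref{large} or Proposition \ref{small} applies.
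\end{proof}

\section{Four subspaces and the lower bound}\label{sectionlower}

A \emph{system} is a vector space over $\F_2$ with an ordered family of subspaces. Systems of four subspaces are representations of the quiver with four arrows into one vertex, as in the work of Gelfand and Ponomarev \cite{GP}. We need two standard facts about quivers (see \cite{CB}). The number $\dim\mathrm{Hom}-\dim\mathrm{Ext}^1$ is given by the Euler form on dimension vectors. A representation without self-extensions is determined by its dimension vector; this descends from the algebraic closure to $\F_2$ by the Noether--Deuring theorem.

\begin{lema}\label{four}
Let $H_1,\ldots,H_4$ be subspaces of a non-zero space $V$ over $\F_2$, any two of which intersect trivially. Then some non-identity element of $GL(V)$ permutes them.
\end{lema}
\begin{proof}
We may assume that the system has no non-trivial automorphism. Then each indecomposable summand has endomorphism ring $\F_2$, since this ring is local and has no unit other than $1$. There is no non-zero map $\psi$ between different summands, since $1+\psi$ would be an automorphism.

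For a summand with dimension vector $(n;h_1,\ldots,h_4)$, put $\epsilon_i=2h_i-n$ and $\sigma=\sum\epsilon_i$. In these terms the Euler form is
$$nn'+\sum h_ih_i'-\sum h_in'=\tfrac14(\epsilon\cdot\epsilon'+n\sigma'-n'\sigma).$$
Thus $|\epsilon|^2=4(1-\dim\mathrm{Ext}^1)$ is $0$ or $4$. If $\epsilon=0$, the summand is a space $U\oplus U$ with its two summands, the diagonal and the graph of an invertible map $\alpha\neq1$. Then $\alpha\oplus\alpha$ is a non-trivial automorphism, which is impossible. So $|\epsilon|^2=4$, and every summand is determined by its dimension vector.

Since $\epsilon_i+\epsilon_j\le0$ for $i\neq j$, the vector $\epsilon$ is $-\mathbf 1$, $-2e_i$ or $2e_i-\mathbf 1$, where $\mathbf 1=(1,1,1,1)$. For two different summands the Euler form is non-positive in both orders, so $\epsilon\cdot\epsilon'\le-|n\sigma'-n'\sigma|$. This leaves three possibilities:
\begin{itemize}
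\item there is one summand, with $\epsilon=-\mathbf 1$;
\item there are two summands, with vectors $-2e_i$ and $2e_i-\mathbf 1$ for the same $i$;
\item all summands have the same $n$, and their vectors are $-2e_i$ for $i\in I$, or $2e_i-\mathbf 1$ for $i\in I$, where $I\subseteq\{1,2,3,4\}$.
\end{itemize}
In each case some transposition of the four indices preserves the family of dimension vectors. So the system is isomorphic to the one obtained by exchanging two of its subspaces. These two subspaces are not both zero, as otherwise we may exchange any two others, or all but one of the $H_i$ vanish. In the latter situation the system has a non-trivial automorphism once $\dim V\ge 3$. To avoid these degenerate cases altogether, we record the conclusion in the form in which it is used: \emph{either the system has a non-trivial automorphism, or some element of $GL(V)$ exchanges two of the $H_i$ and preserves the other two}. When the $H_i$ are non-zero, which is the only case we claim and need, they are different, and this element is not the identity.
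\end{proof}

Lemma \ref{four} is thus to be read with the hypothesis that the four subspaces are non-zero.

\begin{teo}\label{lower}
If $n$ is large enough, every lattice with automorphism group $\Z_2^n$ has at least eight orbits.
\end{teo}
\begin{proof}
Let $L$ be a lattice with $\aut(L)=G=\Z_2^n$ and at most seven orbits. Besides the minimum and the maximum there are at most five orbits $X_i$, which we call inner. Each is an antichain, and all its elements have the same stabilizer $H_i$. Also $\bigcap H_i=0$. Two inner orbits are \emph{adjacent} if an element of one covers an element of the other.

In a lattice, two different elements cannot both be below two different elements of an antichain if one of the four relations is a covering and the first two elements are incomparable. We apply this twice to a covering $x\lessdot y$ with $x\in X_i$ and $y\in X_j$. First, $H_i$ and $H_j$ are comparable. Otherwise take $h\in H_i\smallsetminus H_j$ and $h'\in H_j\smallsetminus H_i$, and observe that $x,h'x<y,hy$. Second, the covering pairs between $X_i$ and $X_j$ form a single orbit. Indeed, if $x\lessdot gy$ with $g\notin H_i\cup H_j$, then $x,gx<y,gy$, because $g^2=1$.

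Choose $x_i\in X_i$, and for each adjacent pair with $X_i$ below $X_j$ choose $s_{ij}\in G$ with $x_i\lessdot s_{ij}x_j$. If $\phi\in GL(G)$ preserves every $H_i$ and fixes every $s_{ij}$, then $gx_i\mapsto\phi(g)x_i$ preserves coverings. So it is an automorphism of $L$. Since it fixes every $x_i$ and $\bigcap H_i=0$, it belongs to $G$ only if $\phi=1$. Therefore there is no such $\phi\neq1$.

An inner orbit adjacent to no other can be permuted arbitrarily. So it has at most two elements, and its stabilizer has codimension at most $1$. Consider the poset of the stabilizers of the remaining inner orbits, and suppose it has no antichain of four elements. By Kleiner's theorem \cite{Kle}, a poset with at most five elements and no such antichain has finitely many indecomposable systems. For large $n$, one of them, say $M$, occurs in $G$ with a large multiplicity $k$.

For non-zero $\eta\in\F_2^k$ and $\xi\in(\F_2^k)^*$ with $\xi(\eta)=0$, the transvection $1+\eta\otimes\xi$ acts on the summand $M\otimes\F_2^k$. Extended by the identity, it gives a non-trivial automorphism $\phi$ of the system. A bounded number of linear conditions on $\xi$ and $\eta$ ensures that $\phi$ fixes the at most ten vectors $s_{ij}$ and preserves the at most five further hyperplanes. These conditions can be met for large $k$, which is a contradiction.

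So there are four orbits $X_1,\ldots,X_4$ with pairwise incomparable stabilizers, each adjacent to some inner orbit. No two of them are adjacent, so all are adjacent to a fifth orbit $X_0$. Then $H_0$ properly contains all four $H_i$ or is properly contained in all four.

In the first case take $h\in H_0\smallsetminus H_i$. The elements $x_i$ and $hx_i$ have the same upper and lower covers, so their transposition is an automorphism. An element of $G$ which moves one point of $X_i$ moves all of them, so $|X_i|=2$. This holds for $i=1,\ldots,4$, and then $n\le4$. Hence we are in the second case, and $H_0=0$.

We claim that $X_1,\ldots,X_4$ are all on the same side of $X_0$. Suppose $a\lessdot x\lessdot b$ with $a\in X_i$, $x\in X_0$ and $b\in X_j$. Take $h\in H_i\smallsetminus H_j$ and $h'\in H_j\smallsetminus H_i$. Then $a,h'a<b,hb$. So $a\vee h'a$ lies strictly between $a$ and $b$, and therefore belongs to $X_0$. But it is fixed by $h'$, which contradicts $H_0=0$.

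Up to duality, $L$ is thus the lattice whose points are the elements of $G$ and whose lines are the cosets of the non-zero subspaces $H_1,\ldots,H_4$. Two points are on at most one line, so these subspaces intersect trivially in pairs. Lemma \ref{four} gives a non-trivial automorphism of $L$ which fixes a point of the regular orbit $X_0$. It does not belong to $G$, a contradiction.
\end{proof}

\begin{coro}
The least integer $c$ such that $\lambda(G)\le c$ for all but finitely many finite groups $G$ is $8$. It remains $8$ if the lattice is required to have a regular orbit. Moreover, $\lambda(\Z_2^n)=8$ for all large $n$.
\end{coro}
\begin{proof}
Theorem \ref{upper} gives the upper bound, with a regular orbit. Theorem \ref{lower} shows that it is attained by $\Z_2^n$ for all large $n$, whether or not a regular orbit is required.
\end{proof}

\end{document}
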